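# Many-body correlations of every order in the pump-probe spectrum of polariton microcavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-density spectrum of a spin-down probe polariton in a coherent spin-up medium of density $n$, with no limit on the number of medium excitations. For every $N$, the ground state of the impurity bound to $N$ medium excitons gives a resonance of weight $\propto n^N$ in the self-energy. We express its coefficient through the few-body wave function and prove that it is nonzero. Such resonances can lie inside the continua of larger clusters, whose effect we bound rigorously. For $N\le3$, and for higher $N$ when enough decay channels are closed, the transmission has an avoided crossing of size $\propto n^{N/2}$, except on a set of pump detunings whose measure vanishes with the density. This establishes the biexciton and triexciton laws previously obtained in a truncated basis, fixes the coefficient of the triexciton law, and predicts a four-point crossing that grows as $n^{3/2}$.

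---

A coherently pumped microcavity behaves for most purposes as a classical nonlinear medium. Bound states of excitons offer a way beyond this description, since they make the scattering of a few polaritons resonant. Biexciton resonances have been seen in pump-probe experiments [1,2], and photon correlations have shown signatures of a triexciton [3].

Levinsen, Marchetti, Keeling and Parish [4] described the pump-probe experiment as a Bose polaron problem. Keeping at most two excitations of the medium, they found avoided crossings at the biexciton ($X_2$) and triexciton ($X_3$) resonances, with splittings proportional to $\sqrt n$ and $n$. Later work treated the biexciton resonance diagrammatically [5]. For the two-dimensional atomic gas, Ref. [6] included three excitations, suggested that each further excitation adds a branch, and left the exact spectrum open. Multi-body lines also appear in other variational theories [7,8], and a static impurity can be solved exactly [9]. To our knowledge, the error made by truncating the basis has not been controlled for a mobile polariton impurity.

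In this Letter we remove the truncation and treat correlations of all orders. The power $n^{N/2}$ is familiar from multiphoton resonances between discrete levels [10]. Here, however, the Hamiltonian is unbounded below and the resonant levels can be embedded in continua, so neither a variational principle nor regular perturbation theory applies. We overcome this by adapting spectral averaging from the theory of disordered systems [11], with the pump detuning in the role of the random parameter.

***Model.—*** A $\sigma_+$ pump fills the $\uparrow$ lower polariton (LP) at zero momentum. We write its energy as $\omega_{\rm LP\mathbf 0}=-\Delta$, where $\Delta=(\sqrt{\delta^2+\Omega_{\rm R}^2}-\delta)/2$, $\delta$ is the photon-exciton detuning and $\Omega_{\rm R}$ is the Rabi coupling. The exciton density of the medium is

$$\nu=n\cos^2\theta_0,\qquad \cos^2\theta_0=\frac{\Omega_{\rm R}^2}{\Omega_{\rm R}^2+4\Delta^2}.$$

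Following Ref. [4], we neglect $\uparrow\uparrow$ interactions and use the limit in which the photon mass $m_{\rm C}$ is negligible compared with the exciton mass $m$. A medium excitation then costs $k^2/2m+\Delta$ (with $\hbar=1$). The probe photon $|\gamma\rangle$ has energy $\delta_Q=\delta+Q^2/2m_{\rm C}$ at in-plane momentum $Q$, and couples only to the undressed $\downarrow$ exciton $|0\rangle$. In the frame of the impurity [12],

$$\hat H=\delta_Q|\gamma\rangle\langle\gamma|+\frac{\Omega_{\rm R}}2\big(|\gamma\rangle\langle0|+{\rm h.c.}\big)+\bigoplus_{j\ge0}(h_j+j\Delta)+\sqrt\nu\,(a+a^\dagger). \tag{1}$$

The sector $j$ contains $j$ medium excitations, with

$$h_j=\frac{(\sum_i\mathbf p_i)^2}{2m}+\sum_{i=1}^j\Big[\frac{\mathbf p_i^2}{2m}+v(\mathbf r_i)\Big],\qquad a^\dagger=\int d^2r\,v(\mathbf r)\hat L^\dagger(\mathbf r), \tag{2}$$

and $\hat L^\dagger$ creates an excitation. The $\uparrow\downarrow$ potential $v$ is any real, bounded, integrable function that binds a biexciton, with binding energy $E_{\rm B}$. It may have a repulsive core.

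***Probe photon transmission.—*** The transmission is $\mathcal T\propto|G_{\rm C}(z)|^2$ at $z=\omega+i\Gamma$, where $\Gamma$ is a uniform broadening as in Ref. [4]. Exactly,

$$G_{\rm C}(z)=\Big[z-\delta_Q-\frac{\Omega_{\rm R}^2/4}{z-\Sigma(z)}\Big]^{-1},\qquad \Sigma(z)=\nu\langle0|a\,(z-H')^{-1}a^\dagger|0\rangle, \tag{3}$$

where $H'$ is the restriction of $\hat H$ to the sectors $j\ge1$. The truncated basis method keeps only $j\le K$, and Ref. [4] took $K=2$. We allow $K=\infty$.

***Impurity wave function.—*** Let $\varepsilon_N=\inf{\rm spec}\,h_N$, so that $\varepsilon_0=0$ and $\varepsilon_1=-E_{\rm B}$. The corresponding cluster $X_{N+1}$, with wave function $\phi_N$, appears at the probe frequency

$$\omega_N=\varepsilon_N+N\Delta .$$

As the probe angle increases, the LP energy sweeps the interval $[-\Delta,0)$. It therefore crosses $X_{N+1}$ when

$$\frac{|\varepsilon_N|}{N+1}\le\Delta<\frac{|\varepsilon_N|}{N}, \tag{4}$$

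with the lower end corresponding to normal incidence. The amplitude for building the cluster from the bare impurity is

$$A_N=\langle\phi_N|a^\dagger R_{N-1}a^\dagger\cdots R_1a^\dagger|0\rangle,\qquad R_j=(\omega_N-j\Delta-h_j)^{-1}. \tag{5}$$

The cluster can decay by taking further polaritons from the pump. We count how many it needs with the following gap condition:

> **(G$_q$)** $\ \omega_N$ is a simple isolated eigenvalue of $\bigoplus_{j=1}^{N+q-1}(h_j+j\Delta)$.

No assumption is made about the sectors $j\ge N+q$. Below, $E_{\rm pin}$ is the binding energy of one $\uparrow$ exciton to an immobile impurity.

**Proposition.**

(i) Every cluster is bound. The continuum of $h_N$ starts at $\varepsilon_{N-1}>\varepsilon_N$, the ground state $\phi_N$ is unique and positive, and $\varepsilon_{N+1}+\varepsilon_{N-1}\le2\varepsilon_N$.

(ii) Let $0<\Delta<|\varepsilon_N|/N$. Then (G$_1$) holds. For $q\ge2$, (G$_q$) holds apart from isolated values of $\Delta$ whenever $\Delta>\frac{q-2}{q-1}E_{\rm pin}$. In particular, (G$_2$) fails only at isolated values.

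(iii) In the same range of $\Delta$,

$$A_N=-\frac1{\sqrt{N!}}\int\phi_N\,\big(|\omega_N|+N\Delta\,u_{N-1}\big)<0 . \tag{6}$$

Here $u_0=1$, and $u_j>0$ is the bounded solution of

$$(h_j+j\Delta-\omega_N)\,u_j=|\omega_N|+\Delta\sum_{i=1}^ju_{j-1}(\hat{\mathbf r}_i), \tag{7}$$

where $\hat{\mathbf r}_i$ denotes all coordinates except $\mathbf r_i$.

All proofs are in the Supplemental Material. Part (i) implies that $\varepsilon_j+j\Delta\to-\infty$ throughout the window (4), so $\hat H$ has no ground state.

The open channels matter already for the known resonances. For zero-range interactions, $\varepsilon_2=-2.3896E_{\rm B}$ and $\varepsilon_3=-4.1364E_{\rm B}$ [13]. At normal incidence, the $X_2$ resonance then lies $0.39E_{\rm B}$ above the threshold for $X_3$ plus a free exciton. The $X_3$ resonance lies $0.15E_{\rm B}$ above that for $X_4$ plus a free exciton. Both channels are absent at $K=2$.

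***Results.—*** We first isolate the effect of all higher sectors on the self-energy.

**Theorem 1.** Fix $N,q\ge1$ and a compact interval $I$ of $\Delta$ on which (G$_q$) holds. There are constants $\nu_0,\eta,c>0$, the same for all $N+q\le K\le\infty$, with the following property. For $\nu<\nu_0$ and $z=\tilde\omega_N+x+i\Gamma$, with $|x|\le\eta$ and $0<\Gamma\le\eta$,

$$\Sigma(z)=\Sigma_{\rm bg}(z)+\nu^{N+q}r_0+\nu^N\,\frac{(\tilde A_N+\nu^qr_1)(\tilde A_N+\nu^qr_2)}{z-\tilde\omega_N-\nu^qr_3}. \tag{8}$$

The quantities $\tilde\omega_N=\omega_N+O(\nu)$ and $\tilde A_N=A_N+O(\nu)$ are real. The background $\Sigma_{\rm bg}=O(\nu)$ is analytic near $\omega_N$ and real on the real axis. These three do not depend on $K$. The remainders obey:

(a) $|r_i|\le c/\Gamma$.

(b) $\Gamma r_i\to0$ as $\nu,x,\Gamma\to0$ and $\Delta\to\Delta_0$, provided that $\varepsilon_N-q\Delta_0$ is not an eigenvalue of $h_{N+q}$.

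(c) $\int_I|r_i|\,d\Delta\le c\ln(2\eta/\Gamma)$ at fixed $\nu,x,\Gamma$.

Thus every cluster contributes a resonance of weight $A_N^2\nu^N$. Estimate (c) replaces $1/\Gamma$ by a logarithm, which allows us to resolve structure on the scale $\nu^{N/2}$.

To describe the crossing, take $I$ inside the window (4) and define

$$g_N=|A_N|\,\nu^{N/2}\cos\theta,\qquad\cos^2\theta=\frac{\Omega_{\rm R}^2}{\Omega_{\rm R}^2+4\omega_N^2}.$$

Here $\cos^2\theta$ is the exciton fraction of the probe polariton. Let $\omega_{\rm P}$ be the LP solution of $(\omega-\delta_Q)(\omega-\Sigma_{\rm bg}(\omega))=\Omega_{\rm R}^2/4$, and tune the probe so that $\omega_{\rm P}=\tilde\omega_N+g_Nt$.

**Theorem 2.** As $\nu\to0$,

$$g_N\,G_{\rm C}(\tilde\omega_N+g_N\zeta)-\frac{\sin^2\theta}{\zeta-t-1/\zeta}\ \longrightarrow\ 0, \tag{9}$$

uniformly for bounded $t$ and for $\zeta$ in any compact subset of the upper half-plane. This holds:

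1. for every $\Delta\in I$, if $N<q$;
2. for $\Delta\to\Delta_0$, with $\Delta_0$ as in (b), if $N=q$;
3. for all $\Delta\in I$ outside a set of measure $O\big(\nu^{(2q-N)/4}\ln\nu^{-1}\big)$, if $N<2q$.

The limit in Eq. (9) has poles at $\zeta=(t\pm\sqrt{t^2+4})/2$, which have equal weights at $t=0$. It describes an avoided crossing with minimal splitting

$$\boxed{\ \Delta\omega_{N+1}=2|A_N|\cos\theta\,\big(n\cos^2\theta_0\big)^{N/2}\ } \tag{10}$$

to leading order in the density. The broadening can be an arbitrarily small fixed fraction of this splitting.

Since $q=2$ is available apart from isolated detunings, the theorem covers the $X_2$ and $X_3$ crossings unless there is an accidental few-body degeneracy. This includes normal incidence, where $\theta=\theta_0$. Case 3 with $q=2$ gives a four-point crossing,

$$\Delta\omega_4=2|A_3|\cos\theta\,\cos^3\theta_0\;n^{3/2}.$$

Crossings of every higher order also occur. Taking $q=\lfloor N/2\rfloor+1$ in the Proposition, it suffices that $\Delta>(1-2/N)E_{\rm pin}$. Part of the window (4) satisfies this if $E_{\rm B}>(1-2/N)E_{\rm pin}$. For any given $N$, this is true of a sufficiently deep continuous well, for which $E_{\rm B}/E_{\rm pin}\to1$.

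The theorems also show what a truncated basis gets right. The choice $K=N$ yields the correct leading splitting. It does not capture the whole level shift, which for $q\ge2$ is

$$\tilde\omega_N-\omega_N=\nu\,\langle\phi_N|aR_{N+1}a^\dagger+a^\dagger R_{N-1}a|\phi_N\rangle+O(\nu^2),\qquad R_0\equiv0. \tag{11}$$

The first term requires $K\ge N+1$. For the triexciton it is of the same order in $n$ as the splitting.

***Implications for experiments.—*** The coefficients become universal when the range of $v$ is negligible. We find $|A_1|=2\sqrt{\pi E_{\rm B}/m}$, which reproduces the biexciton splitting of Ref. [4]. For the triexciton, Ref. [4] gave the low-density scaling without a numerical coefficient. Equation (S11) gives that coefficient exactly as one integral over the trimer amplitude. At normal incidence it implies that the leading term obeys

$$\Delta\omega_3\ \ge\ \frac{2\pi\sqrt{6\ln(|\varepsilon_2|/E_{\rm B})}}{\ln(2|\varepsilon_2|/3E_{\rm B})}\,\frac{n\cos^3\theta_0}{m}\ >\ 30\,\frac{n\cos^3\theta_0}{m}. \tag{12}$$

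For $\Omega_{\rm R}=E_{\rm B}$, the triexciton crossing at normal incidence lies at $\delta\simeq-0.48\,\Omega_{\rm R}$. The four-point crossing lies in the range $-1.20\lesssim\delta/\Omega_{\rm R}\lesssim-0.79$, and its probe angle tends to zero at the upper end. Each crossing is visible when $\Gamma\lesssim g_N$. The exponent of its dependence on pump power then counts the excitons in the cluster.

***Conclusions and outlook.—*** We have shown that the two- and three-point avoided crossings survive in the untruncated polaron problem, and that they belong to a hierarchy governed by Eqs. (6) and (10).

Several questions remain open. For $N\ge2q$ we obtain Eq. (8) but no resolved crossing. We expect a golden-rule width of order $n^q$ to wash out the crossing when $N>2q$, but have not proved this. For $N=3$ and $q=2$, we cannot rule out that the exceptional set contains the normal-incidence detuning. Our error constants are for a fixed potential and are not claimed to be uniform in the zero-range limit. Finally, the $\uparrow\uparrow$ repulsion omitted here weakens the clusters and can unbind them [13].

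---

# SUPPLEMENTAL MATERIAL

## Hamiltonian

We write the $\uparrow$ exciton field as $\sqrt\nu+\hat L$ and measure each medium particle's energy from $\omega_{\rm LP\mathbf 0}$. The interaction with an impurity at $\mathbf r_0$ is

$$\int d^2r\,v(\mathbf r-\mathbf r_0)\,(\sqrt\nu+\hat L^\dagger)(\sqrt\nu+\hat L).$$

The constant $\nu\int v$ is absorbed into the origin of $\omega$ and $\delta_Q$. As $m_{\rm C}/m\to0$, states containing both a photon and medium excitations drop out [4], and the exciton recoil at momentum $Q$ vanishes. Passing to relative coordinates at zero total momentum gives Eq. (1), which we take as the definition of the model.

Although unbounded below, $H'$ is essentially self-adjoint on vectors with finitely many excitations. This follows from Carleman's argument. Suppose that $H'^*\psi=\pm i\psi$. Taking imaginary parts and summing over sectors gives

$$\sum_{j\le K}\|\psi_j\|^2\le\sqrt{\nu(K+1)}\,\|v\|_2\,\|\psi_K\|\,\|\psi_{K+1}\| .$$

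If $\psi\ne0$, then $\|\psi_K\|\|\psi_{K+1}\|\gtrsim K^{-1/2}$, which contradicts normalizability. Consequently the truncated resolvents converge strongly as $K\to\infty$ [14]. The same is true after adding a bounded self-adjoint perturbation.

The proofs of the two theorems use only that the $h_j$ are real and self-adjoint, and that $a^\dagger$ creates a real normalizable orbital. They therefore apply also to the contact interaction of Ref. [4] at finite momentum cutoff, whenever (G$_q$) holds and, for Theorem 2, $A_N\neq0$.

## Polaron wave function in the full basis

Here we prove Theorem 1. Put $J=N+q-1$ and let $P_j$ project onto sector $j$. We divide the space into the closed part $D$ ($1\le j\le J$) and the upper part $U$ ($J<j\le K$). The corresponding blocks of $H'$ are $H_D$ and $H_U$. They are coupled by $W=\sqrt\nu\,a^\dagger P_J$, with $\|W\|=O(\sqrt\nu)$. All constants below are independent of $K$.

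### The closed sectors

By continuity, (G$_q$) holds with a uniform gap $4d>0$ on an interval $[\Delta_-,\Delta_+]$ that contains $I$ in its interior. On the circle $|z'-\omega_N|=2d$, expand $(z'-H_D)^{-1}$ in the bounded perturbation $\sqrt\nu(a+a^\dagger)$. For small $\nu$, the series converges uniformly for $\Delta$ in a complex neighborhood of $[\Delta_-,\Delta_+]$. Each factor of the perturbation changes $j$ by one, so the $(i,j)$ block of this resolvent is $O(\nu^{|i-j|/2})$.

For $|z-\omega_N|\le d$, define [14]

$$\Pi=\oint\frac{dz'}{2\pi i}(z'-H_D)^{-1},\qquad S(z)=\oint\frac{dz'}{2\pi i}\frac{(z'-H_D)^{-1}}{z'-z}.$$

Then $\Pi$ projects onto the eigenvector $\chi=\Pi\phi_N/\langle\phi_N|\Pi|\phi_N\rangle^{1/2}$, whose eigenvalue we call $\tilde\omega_N$. The operator $S=(1-\Pi)(z-H_D)^{-1}$ is the reduced resolvent. All of these are analytic in $\sqrt\nu$, $\Delta$ and $z$, and

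$$P_j\chi=O(\nu^{|j-N|/2}),\qquad P_iSP_j=O(\nu^{|i-j|/2}). \tag{S1}$$

Let $s=\sqrt\nu\,a^\dagger|0\rangle$ and write $\langle\chi|s\rangle=\nu^{N/2}\tilde A_N$. The unitary $(-1)^j$ reverses the sign of $\sqrt\nu$, so $\tilde\omega_N$ and $\tilde A_N$ are analytic in $\nu$. Second-order perturbation theory gives Eq. (11). For $j<N$, the eigenvalue equation gives

$$P_j\chi=\sqrt\nu\,R_j\,a\,P_{j+1}\chi+O(\nu^{(N-j)/2+1}).$$

Iterating from $P_N\chi=\phi_N+O(\nu)$ yields $\tilde A_N=A_N+O(\nu)$. We set $\Sigma_{\rm bg}=\langle s|S|s\rangle$ and $\eta=d/4$.

If $K=N$, there is no upper part. Equation (8) then holds with $r_i=0$ and the same $A_N$, as stated in the main text.

### Elimination of the upper sectors

Let $\Delta$ be real. We have $H'\chi=\tilde\omega_N\chi+\xi$, where $\xi=W\chi\in U$. The self-adjoint operator

$$H_\perp=H'-|\xi\rangle\langle\chi|-|\chi\rangle\langle\xi|$$

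therefore decouples $\chi$. On the complement of $\chi$, its resolvent has the block form

$$\begin{pmatrix}S+SW^\dagger M^{-1}WS&SW^\dagger M^{-1}\\ M^{-1}WS&M^{-1}\end{pmatrix},\qquad M=z-H_U-WS(z)W^\dagger . \tag{S2}$$

Define $b=WS(z)s$ and $\bar b=WS(\bar z)s$. Restoring the coupling to $\chi$ by a Schur complement gives the identity

$$\Sigma=\Sigma_{\rm bg}+\langle\bar b|M^{-1}|b\rangle+\frac{\big(\nu^{N/2}\tilde A_N+\langle\bar b|M^{-1}|\xi\rangle\big)\big(\nu^{N/2}\tilde A_N+\langle\xi|M^{-1}|b\rangle\big)}{z-\tilde\omega_N-\langle\xi|M^{-1}|\xi\rangle}. \tag{S3}$$

By Eq. (S1), $\xi=O(\nu^{q/2})$ and $b,\bar b=O(\nu^{(N+q)/2})$. Extracting these powers gives Eq. (8).

Each remainder has the form $r_i=\langle f_1|M^{-1}|f_2\rangle$. The vectors $f_{1,2}$ lie in sector $N+q$ and are uniformly bounded. At fixed $x$ and $\Gamma$, they are analytic in $\sqrt\nu$ and $\Delta$.

### Bounds at a fixed detuning

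Since $M^{-1}$ is a block of $(z-H_\perp)^{-1}$, we have $\|M^{-1}\|\le1/\Gamma$. This proves (a).

In the limit considered in (b), $f_2$ converges in norm to a vector $f$ in sector $N+q$. Also, $H_\perp$ converges to $\bigoplus_j(h_j+j\Delta_0)$ on a common core, and hence in the strong resolvent sense. The spectral measure $\mu$ of $f$ therefore converges weakly to a measure $\mu_0$, which by hypothesis has no atom at $\omega_N$. For every $\epsilon>0$,

$$\limsup\,\Gamma^2\|(z-H_\perp)^{-1}f\|^2=\limsup\int\frac{\Gamma^2\,d\mu(E)}{|z-E|^2}\le\mu_0\big([\omega_N-\epsilon,\omega_N+\epsilon]\big).$$

Letting $\epsilon\to0$ proves (b).

### Averaging over the pump detuning

We first take $K$ finite, so that $\Delta$ enters only through bounded operators. Set $z=\tilde\omega_N(\Delta)+x+iy$ with $0<y\le\eta$. Let $\hat{\mathcal N}$ count excitations, and let $H_U^0$ be $H_U$ at $\Delta=0$. Then

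$$M=\varepsilon_N+x+iy-H_U^0-\Delta(\hat{\mathcal N}-N)+B(\Delta),\qquad B=\tilde\omega_N-\omega_N-WSW^\dagger .$$

The operator $B$ is analytic in $\Delta$ and of order $\nu$. By Cauchy's estimate, so is its derivative. For real $\Delta$ we have ${\rm Im}\,B\ge0$, because ${\rm Im}\,S\le0$.

The key fact is that $\hat{\mathcal N}-N\ge q$ on $U$. For ${\rm Im}\,\Delta=-\tau\le0$ and small $\nu$, it gives

$${\rm Im}\,M\ge y+\tau\,(q-c\nu)\ge y+\tau/2 . \tag{S4}$$

Thus $M^{-1}$ continues analytically below the real $\Delta$ axis, with norm at most $2/\tau$.

Let $f(\Delta)$ be a bounded analytic family of vectors in $U$, and put

$$F(\Delta,y)=\langle f(\bar\Delta)|M^{-1}|f(\Delta)\rangle,\qquad p(\Delta)=(\Delta-\Delta_-)(\Delta_+-\Delta).$$

In the integral $\int_{\Delta_-}^{\Delta_+}pF\,d\Delta$, deform the contour into two straight segments that meet slightly below the midpoint of the interval. On these segments $|p|\le c\tau$, so Eq. (S4) bounds the integral independently of $y$. On the real axis ${\rm Im}\,F\le0$, and $p$ is bounded below by a positive constant on $I$. Therefore

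$$\int_I|{\rm Im}\,F(\Delta,y)|\,d\Delta\le c. \tag{S5}$$

For real $\Delta$, $F$ is a diagonal matrix element of $(z-H_\perp)^{-1}$. The spectral theorem gives $|F|\le c/y$ and $|\partial_yF|\le|{\rm Im}\,F|/y$. Integrating from $y=\eta$ down to $y=\Gamma$, with the family $f$ held fixed, we find

$$\int_I|F(\Delta,\Gamma)|\,d\Delta\le\frac c\eta+\int_\Gamma^\eta\frac{dy}y\int_I|{\rm Im}\,F|\,d\Delta\le c'\ln\frac{2\eta}\Gamma .$$

Polarization, using $f=f_1+i^kf_2$ with $k=0,\dots,3$, gives (c). The constant does not depend on $K$, so strong resolvent convergence and Fatou's lemma extend (c) to $K=\infty$. ∎

## Splitting between the polaron branches

Here we prove Theorem 2. Equation (3) can be rearranged as

$$G_{\rm C}=\frac1{z-\delta_Q}+\frac{\Omega_{\rm R}^2}{4(z-\delta_Q)^2}\,\frac1{\mathcal D(z)-(\Sigma-\Sigma_{\rm bg})},\qquad \mathcal D(z)=z-\Sigma_{\rm bg}-\frac{\Omega_{\rm R}^2}{4(z-\delta_Q)}. \tag{S6}$$

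By definition, $\mathcal D(\omega_{\rm P})=0$. This implies $\omega_{\rm P}-\delta_Q\to\Omega_{\rm R}^2/4\omega_N$. The prefactor in Eq. (S6) therefore tends to $\tan^2\theta$, and $\mathcal D'\to1/\cos^2\theta$. At $z=\tilde\omega_N+g_N\zeta$, we obtain $\mathcal D/g_N\to(\zeta-t)/\cos^2\theta$.

Suppose now that

$$\nu^{q-N/2}\max_i|r_i|\to0. \tag{S7}$$

Then Eq. (8) gives $(\Sigma-\Sigma_{\rm bg})/g_N\to1/(\zeta\cos^2\theta)$. Equation (9) follows, because ${\rm Im}(\zeta-t-1/\zeta)\ge{\rm Im}\,\zeta$ keeps the denominator away from zero.

It remains to verify Eq. (S7). Since $A_N\ne0$, the ratio $g_N/\nu^{N/2}$ is bounded above and below on $I$, and $\Gamma$ is of order $\nu^{N/2}$. Estimate (a) then gives Eq. (S7) for $N<q$, and estimate (b) gives it for $N=q$.

For $N<2q$, we use that $r_i$ is analytic in $x+i\Gamma$. Its supremum over the relevant set of frequencies is therefore bounded by a constant times its area average over a slightly larger set, which can be chosen independently of $\Delta$. Estimate (c) then gives

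$$\int_I\sup_\zeta|r_i|\,d\Delta\le c\ln\nu^{-1}.$$

By Markov's inequality, $\sup_\zeta|r_i|\le\nu^{-(2q-N)/4}$ outside a set of measure $O(\nu^{(2q-N)/4}\ln\nu^{-1})$. Off that set, the left side of Eq. (S7) is at most $\nu^{(2q-N)/4}$. ∎

## Bound states of $N+1$ excitons

We use four standard facts about the Schrödinger operators $h_j$ [15,16]:

- The essential spectrum starts at $\min_{i<j}\varepsilon_i$ (the HVZ theorem).
- An isolated ground state is unique, positive and exponentially decaying.
- The semigroup $e^{-\tau h_j}$ preserves positivity.
- For $\lambda>-\varepsilon_j$, the resolvent $(h_j+\lambda)^{-1}$ is bounded on every $L^p$, $1\le p\le\infty$.

### Energies

We prove (i) by a standard log-convexity argument. In the laboratory frame, place the impurity and $j$ excitons in a product of positive Gaussians. Let $Z_j(\tau)$ be the expectation value of the imaginary-time propagator in this state. Every bounded function of compact support is dominated by a multiple of the product state, so positivity of the propagator implies $-\tau^{-1}\ln Z_j\to\varepsilon_j$.

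The $\uparrow$ excitons are independent once the impurity path $X$ is fixed. The Feynman–Kac formula thus reads

$$Z_j=\int d\rho(X)\,\mathcal Z[X]^j,$$

with $\rho$ a positive measure and $\mathcal Z>0$. The Cauchy–Schwarz inequality gives $Z_j^2\le Z_{j-1}Z_{j+1}$, and hence $\varepsilon_{j+1}+\varepsilon_{j-1}\le2\varepsilon_j$. It follows that $\varepsilon_j-\varepsilon_{j-1}\le-E_{\rm B}<0$. With the facts above, this proves (i).

For $1\le j<N$, concavity gives $\varepsilon_j\ge j\varepsilon_N/N$. Therefore

$$\varepsilon_j+j\Delta-\omega_N\ge(N-j)\big(|\varepsilon_N|/N-\Delta\big)>0, \tag{S8}$$

which establishes (G$_1$).

The sector $N+l$ is resonant precisely when $\varepsilon_N-l\Delta\in{\rm spec}\,h_{N+l}$. An added exciton contributes $\mathbf p^2/2m+v\ge-E_{\rm pin}$ to the laboratory Hamiltonian, so $\varepsilon_{N+l-1}\ge\varepsilon_N-(l-1)E_{\rm pin}$. If $\Delta>(1-1/l)E_{\rm pin}$, the energy $\varepsilon_N-l\Delta$ thus lies below the continuum of $h_{N+l}$, where the spectrum is discrete. Applying this for $1\le l\le q-1$ proves (ii).

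### Positivity of the coupling

Set $\psi_0=1$. For $1\le j<N$, define $\psi_j$ by

$$(\omega_N-j\Delta-h_j)\,\psi_j=\sum_iv(\mathbf r_i)\,\psi_{j-1}(\hat{\mathbf r}_i).$$

By Eq. (S8) and induction, $\psi_j\in L^2\cap L^\infty$. Equation (5) becomes

$$A_N=\frac1{\sqrt{N!}}\int\phi_N\sum_iv(\mathbf r_i)\,\psi_{N-1}(\hat{\mathbf r}_i). \tag{S9}$$

The terms in this expression can have either sign. To exclude a cancellation, define

$$u_j=\sum_{T\subseteq\{1,\dots,j\}}\psi_{|T|}(\mathbf r_T).$$

On a function of $\mathbf r_T$ alone, $h_j$ acts as $h_{|T|}+\sum_{i\notin T}v(\mathbf r_i)$. Applying $h_j+j\Delta-\omega_N$ to the term labeled by a nonempty $T$ therefore gives

$$-\sum_{i\in T}v(\mathbf r_i)\,\psi_{|T|-1}(\mathbf r_{T\setminus i})+\sum_{i\notin T}v(\mathbf r_i)\,\psi_{|T|}(\mathbf r_T)+(j-|T|)\Delta\,\psi_{|T|}(\mathbf r_T).$$

For $T=\emptyset$, the first sum is replaced by $-\omega_N=|\omega_N|$. After summing over $T$, all terms containing $v$ cancel in pairs, and Eq. (7) remains. The resolvent in Eq. (7) preserves positivity by Eq. (S8), so $u_j>0$ by induction.

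For $j=N$, let $u'$ be the sum over proper subsets only. The same calculation gives

$$(h_N-\varepsilon_N)u'=|\omega_N|+\Delta\sum_iu_{N-1}(\hat{\mathbf r}_i)+\sum_iv(\mathbf r_i)\,\psi_{N-1}(\hat{\mathbf r}_i).$$

Integration against the exponentially decaying $\phi_N$ removes the left side. Together with Eq. (S9), this gives Eq. (6) and proves (iii). ∎

### Zero-range coefficients

We now evaluate $A_1$ and $A_2$ with the renormalized contact interaction, in units $m=E_{\rm B}=1$. The biexciton wave function is $\phi_1=K_0(r)/\sqrt\pi$. Equation (6) gives $|A_1|=\int\phi_1=2\sqrt\pi$.

For the triexciton, write $\epsilon=|\varepsilon_2|$ and $\lambda=\epsilon-\Delta$, so that $1<\lambda<\epsilon$. The two-body $T$ matrix at energy $-\lambda$ is $-4\pi/\ln\lambda$. In momentum space,

$$\psi_1(\mathbf k)=\frac{4\pi}{(\lambda+k^2)\ln\lambda},\qquad\phi_2(\mathbf k,\mathbf p)=\frac{C(k^2)+C(p^2)}{\epsilon+k^2+p^2+\mathbf k\cdot\mathbf p}.$$

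Here $C>0$ is the Fourier transform of $-\int d^2r_2\,v(\mathbf r_2)\phi_2(\mathbf r_1,\mathbf r_2)$. It obeys the three-body equation of Ref. [4], which after angular integration reads

$$C(x)\ln\big(\epsilon+\tfrac34x\big)=\int_0^\infty\frac{C(y)\,dy}{\sqrt{(\epsilon+x+y)^2-xy}}. \tag{S10}$$

With $\phi_2$ normalized, Eq. (S9) gives

$$|A_2|=\frac{\sqrt2}{\ln\lambda}\int_0^\infty\frac{C(x)\,dx}{\lambda+x}. \tag{S11}$$

At normal incidence $\lambda=2\epsilon/3$, so the logarithm is the one that appears in the scaling estimate of Ref. [4].

This coefficient can be bounded without solving Eq. (S10). The kernel is largest at $x=0$, which implies

$$C(x)\ln\big(\epsilon+\tfrac34x\big)\le C(0)\ln\epsilon=\int_0^\infty\frac{C(y)\,dy}{\epsilon+y}. \tag{S12}$$

In the normalization integral, we use $[C(k^2)+C(p^2)]^2\le2C(k^2)^2+2C(p^2)^2$ and integrate over one momentum. With Eq. (S12), this gives

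$$1\le\frac1{4\pi^2}\int_0^\infty\frac{C(x)^2\,dx}{\epsilon+\frac34x}\le\frac{C(0)^2\ln\epsilon}{3\pi^2}.$$

Since $\lambda<\epsilon$, Eqs. (S11) and (S12) now yield

$$|A_2|\ge\frac{\sqrt2\,C(0)\ln\epsilon}{\ln\lambda}\ge\frac{\pi\sqrt{6\ln\epsilon}}{\ln\lambda}.$$

For $\epsilon=2.3896$ and $\lambda=2\epsilon/3$, the right side is approximately $15.4$. Inserting this in Eq. (10) and restoring units gives Eq. (12).
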